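\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp localization laws for Nonlinear Schr\"odinger equations with spatially inhomogeneous nonlinearities:\\ Lipschitz and fractal interaction-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the repulsive interactions of a trapped condensate vanish on a region, the chemical potential $\lambda$ has a cutoff $\sigma$ at which the ground state blows up. We determine the rate. For a measurable nonlinear coefficient, $\sigma-\lambda$ is asymptotically given by a convex problem without spectral parameter. For Lipschitz regions and coefficients with power growth we find the exact rate, its constant, and the distribution of the atoms among competing regions. For rough regions we prove matching upper and lower bounds in every dimension. For plane quasidisks the exponent is determined by the integral means spectrum of the Riemann map, and an explicit fractal region has a larger exponent than any Lipschitz one.
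\end{abstract}

\maketitle

\section{Introduction}

Feshbach resonances allow the interactions in a Bose-Einstein condensate to be switched off in part of the trap. P\'erez-Garc\'ia and Pardo \cite{PP} found that the atoms then accumulate in that part. Their main theorem assumes that the nonlinear coefficient $g$ has a regular zero set. It states that a positive solution $u_\lambda$ exists for $\sigma_1<\lambda<\sigma$, where $\sigma_1$ and $\sigma$ are the lowest eigenvalues of the trap and of the zero set. It also states that $\|u_\lambda\|_\infty$ tends to zero at the lower end of this interval and to infinity at the upper end. It gives no rate.

In bounded domains the same equation is known as the degenerate logistic equation. The existence interval goes back to \cite{Ouyang,delPino,Fraile}. Blow-up on the zero set and convergence to a large solution outside it were studied in \cite{LS,GGLS,DH}, and nonsmooth zero sets in \cite{APR}. Existence and uniqueness are now known without any regularity of the zero set \cite{DL,AD}. For fully nonlinear local and nonlocal operators, $u_\lambda/\|u_\lambda\|_\infty$ has recently been shown to converge to the principal eigenfunction of a smooth zero set \cite{BGL,GK}. Sharp rates are known for a different limit, in which $\lambda$ is fixed and $g$ is perturbed \cite{LLS}. We know of no earlier exact rate in terms of $\sigma-\lambda$ for general regions, even smooth ones.

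In this paper we prove a law relating $\sigma-\lambda$ to the number of particles, with no assumption of regularity (Theorem \ref{t1}). We evaluate it exactly for Lipschitz regions (Theorem \ref{t2}) and up to constant factors for a class that includes fractal regions (Theorem \ref{t3}). Roughness can change the exponent itself (Theorem \ref{t4}).

Several ideas come from other problems. Describing an eigenvalue shift by a torsion-type energy is a method of linear perturbation theory \cite{AO,FLO,Og}, and Lemma \ref{red} is a nonlinear version of it. The boundary layer is treated in the variational spirit of \cite{Modica}. The radius $\rho$ in the proof of Theorem \ref{t3} is modelled on Shen's auxiliary function \cite{Shen}. The lacunary map in Theorem \ref{t4} is a classical example of Makarov and Rohde, see \cite[Ch.~8]{Pom}.

\section{The problem and its mathematical modelling}

\subsection{Physical system to be studied}

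We consider positive solutions of
\begin{equation}\label{eq}
Lu+g(x)u^p=\lambda u\quad\text{in }\R^n,\qquad L=-\Delta+V(x),
\end{equation}
with $n\ge1$ and $p>1$. The Gross-Pitaevskii equation has $p=3$. The factor $1/2$ that multiplies $\Delta$ in \cite{PP} is removed by rescaling $x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\R^n)$, so the number of particles is $N=\|u\|^2$. Put
\[
Q(v,z)=\int\nabla v\cdot\nabla z+Vvz,\qquad Q(v)=Q(v,v),\qquad G(v)=\int g|v|^{p+1},
\]
\[
H=\{v\in H^1(\R^n):Q(v)<\infty\},\quad X=\{v\in H:G(v)<\infty\},\quad H_0=\{v\in H:G(v)=0\}.
\]
Solutions belong to $X$ and satisfy Eq.~(\ref{eq}) weakly, with test functions in $X$. We always assume:

\smallskip\noindent
(H1) $V,g\in L^\infty_{\rm loc}(\R^n)$ are nonnegative, $V(x)\to\infty$ as $|x|\to\infty$, $g$ is not a.e.\ zero, and $H_0\ne\{0\}$.
\smallskip

Then $H$ embeds compactly in $L^2$. Let $\sigma_1$ and $\sigma$ be the minima of $Q(v)/\|v\|^2$ on $H$ and on $H_0$. The lowest eigenfunction of $L$ is positive everywhere, so $0<\sigma_1<\sigma$. The space
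\[
E=\{\Phi\in H_0:Q(\Phi)=\sigma\|\Phi\|^2\}
\]
is finite dimensional and contains $|\Phi|$ whenever it contains $\Phi$.

We write $a\sim b$ if $a/b\to1$, $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The explicit laws use a second hypothesis.

\smallskip\noindent
(H2) There are connected open sets $\Omega_1,\dots,\Omega_J$, the \emph{wells}, with disjoint closures and nonempty compact boundaries, such that:
\begin{itemize}
\item[(a)] $g=0$ in the wells, and $g$ has a positive lower bound on every compact set that misses their closures;
\item[(b)] for some $c,r_0>0$, each set $B(y,r)\setminus\Omega_j$ with $y\in\partial\Omega_j$ and $r\le r_0$ contains a ball of radius $cr$;
\item[(c)] $g\asymp \dist(\cdot,\partial\Omega_j)^{\alpha_j}$ outside $\overline\Omega_j$ and near its boundary, for some $\alpha_j\ge0$.
\end{itemize}

Wells may be unbounded. Condition (b) holds for Lipschitz domains and for quasidisks, such as the Koch snowflake. It implies that the exterior has positive lower density at every boundary point. Hence $\partial\Omega_j$ has measure zero, and quasi-continuous functions in $H_0$ vanish quasi-everywhere on it. So $H_0$ is the sum of the spaces $H\cap H^1_0(\Omega_j)$ \cite[Thms.~6.2.1, 9.1.3]{AH}.

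Thus $\sigma$ is the least of the first Dirichlet eigenvalues of $L$ in the wells. We call a well \emph{resonant} if its eigenvalue is $\sigma$. The space $E$ is spanned by the positive eigenfunctions $\phi_j$ of the resonant wells, extended by zero and normalized by $\|\phi_j\|=1$. We put $N_j=\int_{\Omega_j}u^2$. When one well is under discussion we drop the index from $\Omega_j,\phi_j,\alpha_j$ and write
\[
d=\dist(\cdot,\partial\Omega),\qquad \beta=\frac{2+\alpha}{p-1},\qquad m=2-\frac1{1+\beta}=\frac{p+3+2\alpha}{p+1+\alpha}.
\]

\subsection{Beyond the Thomas-Fermi limit}

The Thomas-Fermi density is infinite in a well, so it does not determine $N$. One expects instead that $u$ is a large multiple of $\phi$ in the well and enters the interacting region through a thin layer. At a flat wall, with incoming slope $k\ge0$ and $g=b\,t^\alpha$ at depth $t$, this suggests the problem
\begin{equation}\label{cell}
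\tau(k,b)=\max_\zeta\mathcal E_{k,b}(\zeta),\qquad
\mathcal E_{k,b}(\zeta)=2k\zeta(0)-\int_0^\infty\Big(\zeta'^2+\frac{2b}{p+1}t^\alpha|\zeta|^{p+1}\Big)dt .
\end{equation}
On the space where the integral is finite, $-\mathcal E_{k,b}$ is strictly convex and coercive. The maximizer $\zeta_*$ for $k=b=1$ is the positive decaying solution of $\zeta''=t^\alpha\zeta^p$ with $\zeta'(0)=-1$. We define
\[
c_{p,\alpha}=\zeta_*(0).
\]
The substitution $\zeta(t)=k\ell\tilde\zeta(t/\ell)$ with $\ell^{p+1+\alpha}bk^{p-1}=1$ gives $\tau(k,b)=\tau(1,1)b^{-1/(p+1+\alpha)}k^m$. Since $2\zeta_*(0)$ is a subgradient of $\tau(\cdot,1)$ at $k=1$, we obtain
\begin{equation}\label{tau}
\tau(k,b)=\frac2m\,c_{p,\alpha}\,b^{-1/(p+1+\alpha)}k^m .
\end{equation}
For $\alpha=0$ the equation has a first integral, which gives $c_{p,0}=((p+1)/2)^{1/(p+1)}$.

\section{Localization rates: A ``toy'' example}

An untrapped model can be solved directly. Let $n=1$, $V=0$, $g=0$ for $|x|<a$ and $g=b$ for $|x|>a$. Consider the even solution that decreases to $\bar u=(\lambda/b)^{1/(p-1)}$ at infinity. In the well it is $u=M\cos(\sqrt\lambda\,x)$. Outside, the quantity $u'^2+\lambda u^2-\frac{2b}{p+1}u^{p+1}$ is constant. Matching at $x=a$ gives
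\[
\lambda M^2=\frac{2b}{p+1}\big(M\cos(\sqrt\lambda\,a)\big)^{p+1}+\frac{p-1}{p+1}\lambda\bar u^2 .
\]
As $\lambda\uparrow\sigma=(\pi/2a)^2$ we have $\cos(\sqrt\lambda\,a)\sim a(\sigma-\lambda)/(2\sqrt\sigma)$ and $M\to\infty$. The well holds $N_1\sim aM^2$ particles, and its normalized eigenfunction has slope $k=\sqrt{\sigma/a}$ at the walls. Therefore
\begin{equation}\label{toy}
\sigma-\lambda\sim 2\,c_{p,0}\,b^{-1/(p+1)}\,k^{(p+3)/(p+1)}\,N_1^{-(p-1)/(2p+2)} .
\end{equation}
This agrees with Theorem \ref{t2} below, whose boundary integral reduces here to a sum over the two walls.

\section{Theory}

\subsection{Introduction}

We now turn to rigorous results for Eq.~(\ref{eq}). We first reduce the problem to a convex one, whose datum is the flux of the eigenfunction through the boundary of the well. We then estimate the energy of that problem. Throughout, $\delta=\sigma-\lambda$.

\subsection{Preliminaries and notation}

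If $0\le v\in L^2$ and $-\Delta v\le\kappa v$, then $e^{\kappa t}e^{t\Delta}v$ increases with $t$, so
\begin{equation}\label{heat}
v\le e^{\kappa t}e^{t\Delta}v\qquad(t>0).
\end{equation}
In particular, nonnegative solutions of Eq.~(\ref{eq}) are bounded. By elliptic regularity and Harnack's inequality, the nonzero ones are $C^1$ and positive.

For $\Phi\in E$ define the \emph{flux} $\mu_\Phi\in H^*$ by
\[
\langle\mu_\Phi,\psi\rangle=\sigma(\Phi,\psi)-Q(\Phi,\psi).
\]
It vanishes on $H_0$. Moreover, $\Phi\in H_0$ belongs to $E$ exactly when the right-hand side vanishes on $H_0$.

\begin{lemma}\label{flux}
If $0\le\phi\in E$ and $\phi\neq0$, then $\mu_\phi$ is a nonzero positive measure. All elements of $E$ are bounded.
\end{lemma}

\begin{proof}
Put $q(v)=Q(v)-\sigma\|v\|^2$, and let $0\le\psi\in H$ and $t>0$. We have $(\phi-t\psi)_+\in H_0$ and $(\phi-t\psi)_-\le t\psi$. Hence
\[
2t\langle\mu_\phi,\psi\rangle+t^2q(\psi)=q((\phi-t\psi)_+)+q((\phi-t\psi)_-)\ge-\sigma t^2\|\psi\|^2 .
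\]
Letting $t\to0$ gives $\mu_\phi\ge0$. If $\mu_\phi=0$, Harnack's inequality gives $\phi>0$ everywhere, which contradicts $g\phi=0$. Boundedness follows from (\ref{heat}) applied to $|\Phi|$.
\end{proof}

The next lemma is essentially known \cite{PP,DL,AD}. We include a proof under (H1), with the comparison argument of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{branch}
Eq.~(\ref{eq}) has a positive solution $u_\lambda$ if and only if $\sigma_1<\lambda<\sigma$. It is unique, and it is nondecreasing and $L^2$-continuous in $\lambda$. For each $\phi$ as in Lemma \ref{flux} there is $c>0$ such that, for $\lambda$ near $\sigma$,
\begin{equation}\label{low}
\delta\,(u_\lambda,\phi)=\langle\mu_\phi,u_\lambda\rangle\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation with $u$ gives $\lambda>\sigma_1$. Testing with $\phi$ gives the identity in (\ref{low}), and hence $\lambda<\sigma$.

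For such $\lambda$, consider $Q(v)-\lambda\|v\|^2+\frac2{p+1}G(v)$ on $X$. Suppose this functional stayed bounded above along a sequence with $\|v\|\to\infty$. Then $v/\|v\|$ would have a limit point $z\in H_0$ with $\|z\|=1$ and $Q(z)\le\lambda<\sigma$, which is impossible. So it is coercive and has a nonnegative minimizer. The minimum is negative, as one sees by taking small multiples of a cutoff of the lowest eigenfunction of $L$.

Let $u,v$ be positive solutions for $\lambda\le\lambda'$, and put $\psi=((u+\eta)^2-(v+\eta)^2)_+$ with $\eta>0$. Test their equations with $\psi/(u+\eta)$ and $\psi/(v+\eta)$, and subtract. The gradient terms form a sum of two squares. The other terms are dominated by $C(1+V+gu^{p-1})u^2$. Letting $\eta\to0$ gives
\[
\int\big[\lambda'-\lambda+g(u^{p-1}-v^{p-1})\big](u^2-v^2)_+\le0 .
\]
If $\lambda<\lambda'$, then $u\le v$. If $\lambda=\lambda'$, symmetry gives $u-v\in H_0$. Then $Q(u-v)=\lambda\|u-v\|^2$, so $u=v$. Continuity follows from monotone convergence and uniqueness. The inequality in (\ref{low}) follows from monotonicity.
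\end{proof}

Our basic object is the strictly concave problem
\begin{equation}\label{T}
T(\Phi)=\max_{w\in X}\Big\{2\langle\mu_\Phi,w\rangle-Q(w)-\frac2{p+1}G(w)\Big\},\qquad\Phi\in E .
\end{equation}
Its maximizer $W=W[\Phi]$ is the unique solution of $LW+g|W|^{p-1}W=\mu_\Phi$. We set
\[
P(\Phi)=\langle\mu_\Phi,W\rangle=Q(W)+G(W).
\]

\begin{lemma}\label{conv}
We have $P\le T\le2P$. If $0\le\phi\in E$ and $A>0$, then $A\mapsto T(A\phi)$ is convex, with subgradient $2P(A\phi)/A$. Moreover, $W[A\phi]\ge0$ and
\[
tP(A\phi)\le P(tA\phi)\le t^2P(A\phi)\qquad(t\ge1).
\]
\end{lemma}

\begin{proof}
The first claim follows from $T=Q(W)+\frac{2p}{p+1}G(W)$. The second holds because $T(A\phi)$ is a maximum of affine functions of $A$. Testing with the positive part of a difference shows that subsolutions lie below supersolutions. Since $\mu_\phi\ge0$, this gives $0\le W[A\phi]\le W[tA\phi]\le tW[A\phi]$.
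\end{proof}

\begin{lemma}\label{red}
Let $v_\lambda\in X$ solve $Lv+g|v|^{p-1}v=\lambda v+\xi_\lambda$, where $\xi_\lambda$ is bounded in $L^2$ and orthogonal to $E$. Let $\Phi$ be the $L^2$-projection of $v_\lambda$ on $E$. Suppose that $\gamma^2:=\delta\|\Phi\|^2\to\infty$ as $\lambda\uparrow\sigma$. Then
\[
\|v_\lambda-\Phi\|=o(\gamma),\qquad Q(v_\lambda-\Phi-W[\Phi])=o(\gamma^2),\qquad P(\Phi)\sim\gamma^2 .
\]
\end{lemma}

\begin{proof}
Put $w=v_\lambda-\Phi$. Since $g\Phi=0$,
\begin{equation}\label{w}
Lw+g|w|^{p-1}w=\mu_\Phi+F,\qquad F=\lambda w-\delta\Phi+\xi_\lambda .
\end{equation}
Testing with $\Phi$ gives $\langle\mu_\Phi,w\rangle=\gamma^2$. Testing with $w$ then gives
\begin{equation}\label{en}
Q(w)+G(w)=\gamma^2+\lambda\|w\|^2+(\xi_\lambda,w).
\end{equation}

Suppose that $\|w\|\ge c\gamma$ along a sequence, and put $z=w/\|w\|$. By (\ref{en}), $Q(z)$ is bounded and $G(z)\lesssim\|w\|^{1-p}\to0$. A subsequence converges, weakly in $H$ and strongly in $L^2$, to some $z_0\in H_0$ with $\|z_0\|=1$ and $z_0\perp E$. Test (\ref{w}) with $\psi\in H_0$ and divide by $\|w\|$. Since $\delta\|\Phi\|/\|w\|\le\sqrt\delta/c$, we find $Q(z_0,\psi)=\sigma(z_0,\psi)$. Thus $z_0\in E$, a contradiction.

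Therefore $\|w\|=o(\gamma)$, $\|F\|=o(\gamma)$ and $Q(w)+G(w)\sim\gamma^2$. Subtract the equation for $W$ from (\ref{w}) and test with $w-W$:
\[
Q(w-W)+2^{1-p}G(w-W)\le\sigma_1^{-1/2}\|F\|\,Q(w-W)^{1/2}.
\]
So $Q(w-W)+G(w-W)=o(\gamma^2)$. The triangle inequalities for $Q^{1/2}$ and $G^{1/(p+1)}$ now give $Q(W)+G(W)\sim\gamma^2$.
\end{proof}

The last lemma collects standard boundary estimates. Under (H2), let $\Omega$ be a resonant well. The measure $\mu=\mu_\phi$ is supported on $\partial\Omega$. Put $M(y,r)=\sup_{B(y,r)}\phi$.

\begin{lemma}\label{loc}
There are $r_1,\kappa>0$ such that, for $y\in\partial\Omega$ and $0<r\le r'\le r_1$,
\begin{align}
\mu(B(y,r))&\lesssim r^{-2}\int_{B(y,2r)}\phi,&
\int_{B(y,r)}|\nabla\phi|^2&\lesssim r^{n-2}M(y,2r)^2,\label{l1}\\
M(y,r)&\lesssim r^{2-n}\mu(B(y,2r)),&
M(y,r)&\lesssim(r/r')^\kappa M(y,r').\label{l2}
\end{align}
In particular, $\phi$ is continuous on $\R^n$.
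\end{lemma}

\begin{proof}
For (\ref{l1}), test $\mu$ with a cutoff $\chi$ and with $\chi^2\phi\in H_0$.

For the first bound in (\ref{l2}), let $B=B(y,2r)$. For small $r$, the operator $L-\sigma$ is coercive on $H^1_0(B)$. Let $B'\subset B(y,r)\setminus\Omega$ be a ball of radius $cr$. Solve
\[
(L-\sigma)h=0,\quad h-\phi\in H^1_0(B);\qquad (L-\sigma)\eta=1_{B'},\quad\eta\in H^1_0(B).
\]
Since $(L-\sigma)(h-\phi)=\mu$, we have $h\ge\phi$. Comparison with a paraboloid gives $0\le\eta\lesssim r^2$. As $\phi=0$ on $B'$,
\[
\int_{B'}h=\langle\mu,\eta\rangle\lesssim r^2\mu(B).
\]
Harnack's inequality for $h$ gives the claim.

For the second bound, note that $\phi+\sigma M(y,r)|x-y|^2/(2n)$ is subharmonic in $B(y,r)$. If $x\in B(y,r/4)$, then $\phi$ vanishes on a fixed fraction of $B(x,3r/4)$. The mean value inequality gives $M(y,r/4)\le(1-c'+Cr^2)M(y,r)$ with $c'>0$, and we iterate.
\end{proof}

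\subsection{Main results}

Under (H2), fix $r_*>0$ smaller than all distances between wells. Let $g_j$ equal $g$ where $\dist(\cdot,\Omega_j)<r_*$, and $1$ elsewhere. This coefficient has $\Omega_j$ as its only well. For a resonant well, let $T_j$ and $P_j$ be the quantities $T$ and $P$ computed with $g_j$.

\begin{theorem}\label{t1}
Assume (H1), let $\Phi_\lambda$ be the projection of $u_\lambda$ on $E$, and let $\lambda\uparrow\sigma$.

(i) We have $N\sim\|\Phi_\lambda\|^2\to\infty$, $\|u_\lambda\|_\infty\sim\|\Phi_\lambda\|_\infty$, and
\[
\sigma-\lambda\sim\frac{P(\Phi_\lambda)}{N},\qquad Q\big(u_\lambda-\Phi_\lambda-W[\Phi_\lambda]\big)=o\big(P(\Phi_\lambda)\big).
\]
If $E$ is spanned by a single $\phi\ge0$ with $\|\phi\|=1$, then $\sigma-\lambda\sim P(\sqrt N\phi)/N$.

(ii) Assume also (H2). Then $N_j$ stays bounded in the nonresonant wells. In every resonant well $N_j\to\infty$ and
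\begin{equation}\label{law}
\sigma-\lambda\sim P_j(\sqrt{N_j}\,\phi_j)/N_j .
\end{equation}
Moreover, $N\sim\sum_jN_j$ and $\|u_\lambda\|_\infty\sim\max_j\sqrt{N_j}\,\|\phi_j\|_\infty$, where $j$ runs over the resonant wells.
\end{theorem}

\begin{proof}
(i) By (\ref{low}), $\|\Phi_\lambda\|\gtrsim1/\delta$, so Lemma \ref{red} applies with $\xi_\lambda=0$. Together with Lemma \ref{conv}, it gives everything except the claim on the supremum. By (\ref{heat}),
\[
\|u_\lambda\|_\infty\le e^{\sigma t}\big(\|\Phi_\lambda\|_\infty+Ct^{-n/4}\|u_\lambda-\Phi_\lambda\|\big).
\]
All norms on $E$ are equivalent. Letting $\lambda\uparrow\sigma$ and then $t\to0$ gives $\limsup\|u_\lambda\|_\infty/\|\Phi_\lambda\|_\infty\le1$. Along subsequences, $\Phi_\lambda/\|\Phi_\lambda\|$ converges uniformly and $u_\lambda/\|\Phi_\lambda\|$ converges a.e.\ to the same limit. This gives the lower bound.

(ii) Take a smooth $0\le\chi\le1$ that equals $1$ where $\dist(\cdot,\Omega_j)\le r_*/3$ and $0$ where $\dist(\cdot,\Omega_j)\ge2r_*/3$. Near the compact shell in between, $\Delta u_\lambda\ge cu_\lambda^p-\sigma u_\lambda$. The Keller-Osserman estimate \cite{KO} bounds $u_\lambda$ there uniformly in $\lambda$, and interior estimates bound $\nabla u_\lambda$. So $v=\chi u_\lambda$ solves
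\[
Lv+g_jv^p=\lambda v+\xi_\lambda,\qquad
\xi_\lambda=-2\nabla\chi\cdot\nabla u_\lambda-u_\lambda\Delta\chi+g(\chi^p-\chi)u_\lambda^p ,
\]
and $\xi_\lambda$ is uniformly bounded and supported in the shell.

Suppose that $\|v\|$ is unbounded. Testing with $v$ shows that $v/\|v\|$ has a limit point $z\in H^1_0(\Omega_j)$ with $\|z\|=1$ and $Q(z)\le\sigma$. This is impossible in a nonresonant well.

In a resonant well, $A_j=(u_\lambda,\phi_j)\gtrsim1/\delta$ by (\ref{low}). Lemma \ref{red}, applied with $g_j$, gives $N_j\sim A_j^2$ and $\delta A_j^2\sim P_j(A_j\phi_j)$. Lemma \ref{conv} then gives (\ref{law}). The last assertions follow from (i), since $\Phi_\lambda=\sum A_j\phi_j$.
\end{proof}

For a Lipschitz well, the law (\ref{law}) can be evaluated exactly.

\begin{theorem}\label{t2}
Assume (H1) and (H2), and let $\Omega=\Omega_j$ be a resonant well with Lipschitz boundary. Suppose that $g(x)/d(x)^\alpha\to b(y)$ as $x\to y\in\partial\Omega$ from outside, where $b$ is continuous and positive. Then, as $\lambda\uparrow\sigma$,
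\begin{equation}\label{exact}
\sqrt{N_j}\sim\Big(\frac{c_{p,\alpha}\Gamma_j}{\sigma-\lambda}\Big)^{\frac{p+1+\alpha}{p-1}},\qquad
\Gamma_j=\int_{\partial\Omega}b^{-\frac1{p+1+\alpha}}\,|\partial_\nu\phi|^{\frac{p+3+2\alpha}{p+1+\alpha}}\,dS\in(0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
We work with $g_j$ in place of $g$. By a theorem of Ne\v cas, an $H^1_0$ function on a bounded Lipschitz domain with Laplacian in $L^2$ has normal derivative in $L^2$ \cite[Thm.~4.24]{McL}. Applying this to a cutoff of $\phi$ gives $\mu=k\,dS$ with $k=|\partial_\nu\phi|\in L^2(\partial\Omega)$. Since $m<2$ and $\mu\ne0$, we have $0<\Gamma_j<\infty$.

Put $\eps=A^{-1/(1+\beta)}$ and $w=\eps Az$ in (\ref{T}). Then $T_j(A\phi)=A^m\mathcal T_\eps$, where
\[
\mathcal T_\eps=\max_z\Big\{2\int_{\partial\Omega}kz\,dS-\mathcal F_\eps(z)\Big\},\qquad
\mathcal F_\eps(z)=\eps Q(z)+\frac{2}{p+1}\eps^{-1-\alpha}G(z).
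\]
We claim that
\begin{equation}\label{claim}
\lim_{\eps\to0}\mathcal T_\eps=\int_{\partial\Omega}\tau(k,b)\,dS .
\end{equation}
Granting this, (\ref{tau}) gives $T_j(A\phi)\sim\frac2mc_{p,\alpha}\Gamma_jA^m$. By convexity, the subgradients are asymptotic to the derivative of the right-hand side. So $P_j(A\phi)\sim c_{p,\alpha}\Gamma_jA^m$, and (\ref{exact}) follows from (\ref{law}).

\emph{Coordinates.} Cover $\partial\Omega$ by finitely many charts in which $\Omega$ lies below a Lipschitz graph $y(x')=(x',h(x'))$, $x'\in U$. Choose a subordinate smooth partition $\psi_i\ge0$ with $\sum\psi_i\le1$, and with equality near $\partial\Omega$. In a chart, write $x=y(x')+\eps te_n$ and $a=(1+|\nabla h|^2)^{-1/2}$. Then $dx=\eps\,dx'dt$ and $dS=dx'/a$.

For bounded $t>0$ we have $ct\le d(x)/\eps\le t$. Where $h$ is differentiable, $d(x)/\eps\to at$. Hence
\begin{equation}\label{geps}
g_\eps:=\eps^{-\alpha}g(x)\asymp t^\alpha,\qquad g_\eps\to b(y)(at)^\alpha\quad\text{a.e.}
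\end{equation}
In these variables the density of $\mathcal F_\eps$ is at least $|\eps\nabla z|^2+\frac2{p+1}g_\eps|z|^{p+1}$.

\emph{Upper bound.} For each $\ell>0$,
\[
\|\zeta\|^2_{H^1(0,\ell)}\le C_\ell\Big(1+\int_0^\ell(\zeta'^2+t^\alpha|\zeta|^{p+1})\,dt\Big).
\]
Applying this on vertical segments gives $\|z\|^2_{L^2(\partial\Omega)}\lesssim1+\mathcal F_\eps(z)$. The maximizers $z_\eps$ satisfy $\mathcal F_\eps(z_\eps)\le2\int kz_\eps\,dS$, so $\mathcal F_\eps(z_\eps)$ is bounded.

Thus $Z_\eps(x',t)=z_\eps(x)$ is bounded in $L^2(U;H^1(0,\ell))$ for every $\ell$. Any sequence $\eps\to0$ has a subsequence along which $Z_\eps$ converges weakly in all these spaces, in all charts, to some $Z$. The traces at $t=0$ also converge weakly. The field
\[
\eps\nabla z_\eps=\big(\eps\nabla_{x'}Z_\eps-\partial_tZ_\eps\nabla h,\ \partial_tZ_\eps\big)
\]
is bounded in $L^2$, and $\eps\nabla_{x'}Z_\eps\to0$ in distributions. Its weak limit is therefore $\partial_tZ\,(-\nabla h,1)$, of length $|\partial_tZ|/a$. By (\ref{geps}), $g_\eps^{1/(p+1)}Z_\eps$ converges weakly to $(b(at)^\alpha)^{1/(p+1)}Z$. Lower semicontinuity, followed by $\ell\to\infty$, gives
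\[
\limsup\mathcal T_\eps\le\sum_i\int_U\psi_i(y)\Big[\frac{2kZ(x',0)}a-\int_0^\infty\Big(\frac{(\partial_tZ)^2}{a^2}+\frac{2b(at)^\alpha}{p+1}|Z|^{p+1}\Big)dt\Big]dx' .
\]
In the variable $at$, the bracket is $a^{-1}$ times a value of $\mathcal E_{k,b}$. So the right-hand side is at most $\int\tau(k,b)\,dS$.

\emph{Lower bound.} Take $\zeta\in C_c^\infty(\R^n\times[0,\infty))$ and $z(x)=\zeta(x,\dist(x,\Omega)/\eps)$. The well contributes $O(\eps)$ to $\mathcal F_\eps(z)$. Outside it, $z$ is supported in $\{d\le C\eps\}$ and $|\eps\nabla z|=|\partial_t\zeta|+O(\eps)$. Dominated convergence in the charts gives
\[
\liminf\mathcal T_\eps\ge\int_{\partial\Omega}\mathcal E_{k(y),b(y)}(\zeta(y,\cdot))\,dS .
\]
Choose $\zeta_1=0,\zeta_2,\dots$ in $C_c^\infty[0,\infty)$, dense in the energy space of (\ref{cell}). By bounded a.e.\ approximation, the last inequality extends to $\zeta=\sum_{i\le l}1_{D_i}(y)\zeta_i(t)$, for any measurable partition $\{D_i\}$ of $\partial\Omega$. A suitable partition makes the integrand equal to $\max_{i\le l}\mathcal E_{k,b}(\zeta_i)$, which increases to $\tau(k,b)$ as $l\to\infty$. This proves (\ref{claim}).
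\end{proof}

A rough well need have neither a normal nor a surface measure. The rate is then given by an integral over the interior, in which $\phi$ is truncated by the Keller-Osserman barrier $d^{-\beta}$. Put $\Omega'=\{x\in\Omega:d(x)<1\}$ and
\[
K(A)=\int_{\Omega'}\min\{\phi,\,A^{-1}d^{-\beta}\}^2\,\frac{dx}{d^2}.
\]

\begin{theorem}\label{t3}
Assume (H1) and (H2), and let $\Omega=\Omega_j$ be any resonant well. Then, as $\lambda\uparrow\sigma$,
\begin{equation}\label{two}
\sigma-\lambda\asymp K(\sqrt{N_j}).
\end{equation}
Consequently,
\begin{equation}\label{sstar}
\limsup_{\lambda\uparrow\sigma}\frac{\log\sqrt{N_j}}{|\log(\sigma-\lambda)|}=\frac1{s_*},\qquad
s_*=\sup\Big\{s\in(0,2):\int_{\Omega'}\frac{\phi^{2-s}}{d^{2+\beta s}}\,dx<\infty\Big\}\in(0,1].
\end{equation}
\end{theorem}

\begin{proof}
We again work with $g_j$. Let $A$ be large, and put $\Phi=A\phi$, $T=T_j(\Phi)$ and $I=A^2K(A)$. By (\ref{law}) and Lemma \ref{conv}, (\ref{two}) follows once we show that $T\asymp I$.

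For $y\in\partial\Omega$, define $\rho(y)>0$ by
\[
A\,M(y,\rho(y))=\rho(y)^{-\beta}.
\]
This is well defined, because $r^\beta M(y,r)$ increases continuously from $0$ to $\infty$. The inclusion $B(y,r)\subset B(y',r+|y-y'|)$ shows that $\rho$ is $1$-Lipschitz. Also $\rho\to0$ uniformly as $A\to\infty$, since $\min_yM(y,r)>0$ for each $r>0$.

Choose a maximal family of disjoint balls $B(y_i,\rho_i/100)$ with $y_i\in\partial\Omega$ and $\rho_i=\rho(y_i)$. The family is finite. By the Lipschitz property, the balls $B_i=B(y_i,\rho_i/8)$ cover $\partial\Omega$, the doubled balls $2B_i$ have bounded overlap, and $\rho\asymp\rho_i$ on $2B_i\cap\partial\Omega$. Note that $\Phi\le\rho_i^{-\beta}$ on $8B_i$. Let $\chi_i$ be cutoffs equal to $1$ on $B_i$ and supported in $2B_i$, with $|\nabla\chi_i|\lesssim1/\rho_i$. Put
\[
S_i=\rho_i^{n-2-2\beta},\qquad S=\sum_iS_i,\qquad R=\int\rho^{-\beta}d\mu_\Phi\asymp\sum_i\rho_i^{-\beta}\mu_\Phi(B_i).
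\]
Clearly $R\gtrsim A$. We prove that $T\asymp R\asymp I$ in five steps.

\emph{Step 1: $S\lesssim R$.} By (\ref{l2}), $S_i\lesssim\rho_i^{-\beta}\mu_\Phi(B(y_i,2\rho_i))$. Fix $y\in\partial\Omega$. The indices with $|y-y_i|<2\rho_i$ satisfy $\rho_i\ge\rho(y)/3$. By disjointness, boundedly many of them have $\rho_i$ in any dyadic interval. The sum of $\rho_i^{-\beta}$ over these indices is therefore $\lesssim\rho(y)^{-\beta}$. Integrating in $y$ gives the claim.

\emph{Step 2: $T\lesssim S$.} Let $0\le w\in X$. The definition of $\mu_\Phi$ and (\ref{l1}) give
\[
\langle\mu_\Phi,\chi_iw\rangle\lesssim S_i^{1/2}\big(\|\nabla w\|_{L^2(2B_i)}+\rho_i^{-1}\|w\|_{L^2(2B_i)}\big).
\]
By (H2), $B_i$ contains a ball of comparable radius on which $g\gtrsim\rho_i^\alpha$. Let $\bar w_i$ be the mean of $w$ on that ball, and $G_i=\int_{B_i}gw^{p+1}$. The inequalities of Poincar\'e and H\"older give
\[
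\|w\|_{L^2(2B_i)}\lesssim\rho_i\|\nabla w\|_{L^2(2B_i)}+\rho_i^{n/2}\bar w_i,\qquad
\bar w_i\lesssim(\rho_i^{-n-\alpha}G_i)^{1/(p+1)}.
\]
Since $\alpha=\beta(p-1)-2$, we obtain
\[
\langle\mu_\Phi,\chi_iw\rangle\lesssim S_i^{1/2}\|\nabla w\|_{L^2(2B_i)}+S_i^{p/(p+1)}G_i^{1/(p+1)}.
\]
Summing over $i$ and using Young's inequality gives $2\langle\mu_\Phi,w\rangle\le CS+Q(w)+\frac2{p+1}G(w)$.

\emph{Step 3: $R\lesssim T$.} Use $w=t\sum_i\rho_i^{-\beta}\chi_i$ in (\ref{T}). We have $\langle\mu_\Phi,w\rangle\gtrsim tR$ and $Q(w)\lesssim t^2S$. Since $g\lesssim\rho_i^\alpha$ on $2B_i$, also $G(w)\lesssim t^{p+1}S$. By Step 1, it suffices to fix a small $t>0$.

\emph{Step 4: $R\lesssim I$.} On $2B_i\cap\Omega$ we have $d\le\rho_i$, and so $\Phi\le d^{-\beta}$. Hence $\sum_i\rho_i^{-2}\|\Phi\|^2_{L^2(2B_i)}\lesssim I$. By (\ref{l1}), the Cauchy-Schwarz inequality and Step 1,
\[
R\lesssim\sum_iS_i^{1/2}\rho_i^{-1}\|\Phi\|_{L^2(2B_i)}\lesssim S^{1/2}I^{1/2}\lesssim R^{1/2}I^{1/2}.
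\]

\emph{Step 5: $I\lesssim R$.} The part of $\Omega'$ where $d\ge r_1/2$ contributes $O(1)$ to $I$. At any other point $x$, apply (\ref{l2}) at a nearest boundary point with $r=2d(x)$. This gives
\[
\Phi(x)\lesssim d(x)^{2-n}\mu_\Phi(B(x,5d(x))).
\]
Use this bound for one of the two factors $\min\{\Phi,d^{-\beta}\}$ in $I$, and apply Fubini's theorem. For $y\in\partial\Omega\cap B(x,5d(x))$ we have $d(x)\le|x-y|\le5d(x)$. Polar coordinates about $y$ therefore give
\[
I\lesssim1+\int\int_0^\infty\min\{AM(y,r),r^{-\beta}\}\frac{dr}r\,d\mu_\Phi(y).
\]
For $r\le\rho(y)$, (\ref{l2}) gives $AM(y,r)\lesssim(r/\rho(y))^\kappa\rho(y)^{-\beta}$. So the inner integral is $\lesssim\rho(y)^{-\beta}$. This completes the proof of (\ref{two}).

\emph{The exponent.} Since $M(y,r)\lesssim r^\kappa$, we have $\rho^{-\beta}\lesssim A^{\beta/(\beta+\kappa)}$. Hence $A^{-1}\lesssim K(A)\lesssim A^{-\kappa/(\beta+\kappa)}$ for large $A$. The function $K$ is nonincreasing. It is also bounded, because $\phi d^\beta$ is bounded on $\Omega'$, so that the minimum in $K$ equals $\phi$ for small $A$. For $0<s<2$, Fubini's theorem gives
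\[
\int_0^\infty A^{s-1}K(A)\,dA=\Big(\frac1s+\frac1{2-s}\Big)\int_{\Omega'}\frac{\phi^{2-s}}{d^{2+\beta s}}\,dx .
\]
By monotonicity, convergence of the left-hand side implies $K(A)\lesssim A^{-s}$. Conversely, this bound implies convergence for all smaller positive $s$. Thus $s_*=\liminf_{A\to\infty}|\log K(A)|/\log A$. Since $N_j$ is continuous in $\lambda$ and tends to infinity, (\ref{sstar}) follows.
\end{proof}

In the plane the exponent has a conformal description. The integral means spectrum of a conformal map $f$ of the unit disk $\D$ is
\[
\Lambda_f(t)=\limsup_{r\uparrow1}\frac{\log\int_0^{2\pi}|f'(re^{i\vartheta})|^t\,d\vartheta}{|\log(1-r)|}.
\]
It is finite, convex and nonnegative, and $\Lambda_f(0)=0$ \cite[Ch.~8]{Pom}.

\begin{theorem}\label{t4}
In Theorem \ref{t3}, let $n=2$ and let $\Omega=f(\D)$ be a bounded quasidisk, with $f$ conformal.

(i) The exponent $s_*$ is the unique positive root of
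\begin{equation}\label{root}
(1+\beta)s+\Lambda_f(-\beta s)=1 .
\end{equation}
In particular, $1/s_*$ is at least the Lipschitz exponent $1+\beta=(p+1+\alpha)/(p-1)$.

(ii) For $0<a<1/4$, the formula $f'(z)=\exp(-a\sum_{i\ge0}z^{2^i})$ defines a conformal map onto a bounded quasidisk. For this well,
\[
\sqrt{N_j}\asymp(\sigma-\lambda)^{-1/s_*}\qquad\text{and}\qquad 1/s_*>1+\beta .
\]
\end{theorem}

\begin{proof}
(i) Put $t=1-|z|$. For a quasidisk, $|f'|\lesssim t^{\eta-1}$ for some $\eta\in(0,1)$ \cite[Ch.~5]{Pom}. The function $\psi=\phi\circ f\in H^1_0(\D)$ is positive and solves $-\Delta\psi=q\psi$, with $|q|\lesssim t^{2\eta-2}$. By Hardy's inequality, $-\Delta-q$ is coercive in a thin annulus $\{t<t_0\}$, and so it satisfies the comparison principle there. Since
\[
\Delta(t\pm t^{1+\eta})=\pm\eta(1+\eta)t^{\eta-1}+O(1),
\]
the functions $t+t^{1+\eta}$ and $t-t^{1+\eta}$ are a subsolution and a supersolution for small $t$. Hence $\psi\asymp t$.

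Koebe's theorem gives $d\circ f\asymp t|f'|$. As $\Omega$ is bounded, replacing $\Omega'$ by $\Omega$ changes $K$ by $O(A^{-2})$, which is negligible. With $Y=t^{1+\beta}|f'|^\beta$, we obtain for large $A$
\begin{equation}\label{disk}
K(A)\asymp\int_\D\min\{1,(AY)^{-2}\},\qquad\int_\Omega\frac{\phi^{2-s}}{d^{2+\beta s}}\asymp\int_\D Y^{-s}.
\end{equation}
The integral means of $|f'|^{-\beta s}$ are nondecreasing in $r$. So the last integral converges if the left-hand side of (\ref{root}) is less than $1$, and diverges if it is greater than $1$. That left-hand side is continuous and strictly increasing in $s\geq0$, which proves (i).

(ii) We have $(1-r)^{-1}\sum_i2^ir^{2^i}\le\sum_l2lr^l=2r(1-r)^{-2}$. Hence $(1-|z|^2)|zf''/f'|\le4a<1$. By Becker's criterion \cite{Becker}, $f$ is univalent and has a quasiconformal extension to the plane.

For $z=re^{i\vartheta}$ with $2^{-l-1}<t\le2^{-l}$,
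\[
\log|f'(z)|=-aC_l(\vartheta)+O(1),\qquad C_l(\vartheta)=\sum_{i<l}\cos(2^i\vartheta).
\]
For $\theta>0$, all Fourier coefficients of $e^{\theta\cos\vartheta}$ are positive, and its mean is the Bessel function $I_0(\theta)>1$. So the mean of $e^{\theta C_l}$ is at least $I_0(\theta)^l$. Therefore $\Lambda_f(-\beta s)\ge\log_2I_0(a\beta s)>0$ for $s>0$, and (\ref{root}) gives $1/s_*>1+\beta$.

Now take $s=s_*$ and $\theta=a\beta s$. We use the Gibbs measure of the H\"older potential $\theta\cos\vartheta$ on binary expansions \cite{Bowen}. It is a probability measure $\nu$ such that, for some constant $\Pi$,
\[
\nu(D)\asymp e^{\theta C_l(\vartheta)-l\Pi}
\]
for every dyadic arc $D$ of generation $l$ and every $\vartheta\in D$. Summing over $D$ shows that $e^\Pi=2^{1+\Lambda_f(-\beta s)}=2^{2-(1+\beta)s}$.

Put $Y_l=2^{-l(1+\beta)}e^{-a\beta C_l}$. Then $4^{-l}\asymp Y_l^s\,\nu(D)$. The box $\{\vartheta\in D,\ 2^{-l-1}<t\le2^{-l}\}$ has area $\asymp4^{-l}$, and $Y\asymp Y_l$ on it. So (\ref{disk}) becomes
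\[
K(A)\asymp A^{-s}\int\sum_{l\ge0}\min\{(AY_l)^s,(AY_l)^{s-2}\}\,d\nu .
\]
We have $Y_0=1$ and, since $a<\log2$, $c\le Y_{l+1}/Y_l\le1/2$. The sum is therefore bounded above and below for $A\ge1$. Thus $K(A)\asymp A^{-s_*}$, and (\ref{two}) finishes the proof.
\end{proof}

\section{Conclusions and discussion}

We have replaced the qualitative blow-up statement of \cite{PP} by asymptotic laws for the number of particles and the peak amplitude. They are exact for Lipschitz wells and correct up to constant factors for rough ones.

For a cubic condensate in a Lipschitz well, (\ref{exact}) gives $N\sim C(\sigma-\lambda)^{-(4+\alpha)}$. The exponent is $4$ for a step in the scattering length. The coefficient $g=(1-0.001x^2)_+$, studied numerically in \cite{PP}, has two unbounded resonant wells with $\alpha=1$. Its exponent is $5$.

The results also decide which of several resonant wells receives the atoms. All of them blow up. If they satisfy the hypotheses of Theorem \ref{t2}, the whole limiting fraction of the atoms lies in the wells with the largest $\alpha_j$. These share it in proportion to $\Gamma_j^{2(p+1+\alpha)/(p-1)}$. In competition with a Lipschitz well with the same eigenvalue and the same $\alpha$, the fractal well of Theorem \ref{t4}(ii) receives a fraction that tends to one.

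Some cases remain open. For a general rough well, (\ref{sstar}) is only an upper limit, and we do not claim a pure power law. For wells that touch, and for coefficients flatter than every power, Theorem \ref{t1}(i) applies, but we have not evaluated $P$. If $g>0$ almost everywhere, there is no cutoff, and our results do not apply.

\end{document}
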